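\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\SRev}{\operatorname{SRev}}
\newcommand{\BRev}{\operatorname{BRev}}
\newcommand{\MonRev}{\operatorname{MonRev}}
\newcommand{\AMonRev}{\operatorname{AMonRev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}

\title{Alignment and Monotonic Revenue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mechanism for selling $k$ goods is \emph{monotonic} if a buyer who values the goods more never pays less. Ben-Moshe, Hart, and Nisan showed that such mechanisms earn at most $k$ times the revenue from selling the goods separately. They left open the true order of this ratio, which was only known to be at least $\log k$. We show that it is $\Theta(k/\log k)$. The lower bound comes from a public signal about \emph{alignment}: it tells the seller which goods are valued together, and is independent of the value of each good. A deterministic monotonic mechanism turns this information into revenue. The upper bound shows that no correlation among the goods can be worth more. The same order governs the comparison with the better of separate and bundled selling, and with mechanisms whose allocations are monotonic.
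\end{abstract}

\section{Introduction}

A seller of one good can do no better than post a price, and she earns more when the buyer's value rises. Both facts fail with several goods. Optimal mechanisms can earn infinitely more than posted prices \citep{BCKW,HN19}, and they may charge less to a buyer who values every good more \citep{HR15}.

It is natural to rule out the second anomaly and ask how much of the first survives. \citet{BHN} (henceforth BHN) call a mechanism \emph{monotonic} if the payment is nondecreasing in the buyer's values. They prove that with $k$ goods, a monotonic mechanism earns at most $k$ times the revenue from selling the goods separately, and at most $k$ times the revenue from selling them as one bundle. The factor $k$ is tight for bundling. For separate selling, the known examples give only a factor of order $\log k$, and BHN leave the gap open. To our knowledge it has not been narrowed since.

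The two ends of this gap have different economic meanings. If the answer were $\log k$, monotonicity would nearly justify posted prices. If it were close to $k$, the seller could gain a great deal from elaborate menus without ever rewarding a higher value with a lower payment.

We show that the answer is $\Theta(k/\log k)$. Our first contribution is a deterministic monotonic mechanism that attains this order. Our second is a matching upper bound for all monotonic mechanisms, so the factor $k$ is not tight. Our third is to show that the two classes of mechanisms known to be monotonic from \citet{HR15} capture essentially none of the gain.

Our construction has a parallel in the study of belief polarization. \citet{Dan} considers a public signal that reveals how the coordinates of a state are aligned and says nothing about whether they are high or low. He shows that such a signal can move marginal beliefs in ways that are impossible for the joint distribution. Comparisons of marginals test only sums of increasing functions of one coordinate, whereas stochastic dominance tests all increasing functions. The question of BHN concerns the same two classes of functions. Under separate selling the payment is a sum of increasing functions of one value each, and under a monotonic mechanism it is an increasing function of all the values. Our alignment signal has no effect on the first class and a large effect on the second.

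\begin{example}\label{ex:four}
There are four goods. The buyer wants two of them, values each of the two at $T$, and values the others at zero. Under the seller's prior, the pair is uniformly distributed and independent of $T$, whose distribution is given in Table \ref{tab:example}. No mechanism earns more than $2$, and a price of $1$ on each good earns exactly that.

\begin{table}[ht]
\centering
\caption{Prior and signal for Example \ref{ex:four}}
\label{tab:example}
\begin{tabular}{@{}ccc@{}}
\toprule
Value $T$ & Probability & Pairs consistent with the signal\\
\midrule
$1$ & $3/4$ & $\{1,2\}$, $\{3,4\}$\\
$4$ & $3/16$ & $\{1,3\}$, $\{2,4\}$\\
$16$ & $1/16$ & $\{1,4\}$, $\{2,3\}$\\
\bottomrule
\end{tabular}
\end{table}

Now a public signal reveals that the value and the pair appear in the same row of the table. This leaves the distribution of $T$, and that of each good's value, unchanged. Separate selling and bundling therefore still earn $2$.

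Consider the following menu. Any single good costs $1$. The pairs $\{1,4\}$ and $\{2,3\}$ cost $17$, and the other pairs cost $5$. Any three goods cost $21$. With suitable tie-breaking this mechanism is monotonic (Lemma \ref{lem:exchange}), and the three rows pay $1$, $5$, and $17$. Revenue is $11/4$.
\end{example}

Theorem \ref{thm:lower} scales up the example. The buyer wants about $\log k$ goods, and $T$ has about $k$ possible values. The signal attaches a partition of the goods to each value. The main difficulty is to price all of these partitions at once while keeping the payment monotonic. We do so by letting the buyer trade within a matroid that is built from the signal.

Theorem \ref{thm:upper} gives the matching bound. It compares an arbitrary valuation with one whose coordinates are perfectly aligned along a random direction. Along a single direction the seller is in effect selling one good, and her revenue is easy to bound. Theorem \ref{thm:classes} then treats narrower classes of mechanisms. Table \ref{tab:results} collects the results.

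\begin{table}[t]
\centering
\caption{Largest Ratio of Monotonic Revenue to a Benchmark}
\label{tab:results}
\begin{tabular}{@{}lcc@{}}
\toprule
\textbf{Benchmark} & \textbf{Bound of BHN} & \textbf{True order}\\
\midrule
Bundling & $k$ & $k$ (BHN)\\
Separate selling & $k$ & $k/\log k$\\
Better of the two & $k$ & $k/\log k$\\
Allocation-monotonic mechanisms & $k$ & $k/\log k$\\
\bottomrule
\end{tabular}
\end{table}

\section{Related Literature}

The closest paper is BHN. \citet{HR15} had shown that optimal revenue can fall when values rise, and that symmetric deterministic mechanisms and mechanisms with submodular prices are monotonic. BHN bound the revenue of these two classes by a polylogarithmic multiple of the separate revenue. They obtain their general factor $k$ by raising the valuation to a diagonal. Our upper bound refines that argument by choosing the diagonal at random.

The earlier lower bound of order $\log k$ comes from bundling independent goods \citep{HN17}. Independent goods cannot give more, even for nonmonotonic mechanisms \citep{LY}. Nor can mechanisms in which the buyer may combine purchases \citep{CTT}. With correlated goods, \citet{BCKW} and \citet{HN19} obtain unbounded gaps by pointing the valuation in a different direction at each of many widely separated scales. We use this device too. By the bound of BHN, the mechanisms behind those unbounded gaps cannot be monotonic.

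From \citet{Dan} we take the language of alignment signals and of coordinatewise versus stochastic dominance. His agents have priors that lean in opposite directions, so the signal pushes their marginals apart. Our seller's prior is balanced, so her marginals stay fixed and the whole effect falls on joint events. He does not consider mechanism design, and our proofs do not rely on his theorems. Signals that are independent of designated variables are studied by \citet{SY}.

Several tools come from combinatorics. Our mechanism can be read as a Vickrey auction for a basis of a matroid \citep{BdVSV} in which the seller submits some of the bids. The matroid is defined by the counting function of \citet{Hru}, truncated with the help of an expansion property as in \citet{BH}. It plays the role of a locally decodable code. The sampling step in our upper bound adapts the argument that \citet{KT} use to bound the rate of such codes. \citet{DGGW} show that bounds of this kind are nearly attained by random abstract spanning structures. What we add is the link between these objects and monotonic revenue, and the resulting tight bounds.

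\section{Preliminaries}

\subsection{Mechanisms and Revenue}

A seller offers $k\ge2$ goods to one risk-neutral buyer with additive values. The buyer knows his valuation $x\in\mathbb{R}^k_+$, and the seller regards it as a random vector $X$. We write $[k]=\{1,\dots,k\}$, $\one_A$ for the indicator vector of $A\subset[k]$, and $e_i$ for $\one_{\{i\}}$.

A \emph{mechanism} consists of Borel functions $q:\mathbb{R}^k_+\to[0,1]^k$ and $s:\mathbb{R}^k_+\to\mathbb{R}_+$, the allocation and the payment. The buyer's payoff $b(x)=q(x)\cdot x-s(x)$ must satisfy
\[
b(x)\ge0\quad\text{and}\quad b(x)\ge q(x')\cdot x-s(x')\qquad\text{for all }x,x'.
\]
It follows that $b$ is convex, that $q(x)$ is a subgradient of $b$ at $x$, and that $0\le b(x)\le\sum_ix_i$. The mechanism is \emph{deterministic} if $q$ takes values in $\{0,1\}^k$.

\begin{definition}[Monotonicity]
A mechanism is \emph{monotonic} if $x\le x'$ implies $s(x)\le s(x')$. It is \emph{allocation-monotonic} if $x\le x'$ implies $q(x)\le q(x')$.
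\end{definition}

Let $\Rev(X)$, $\MonRev(X)$, and $\AMonRev(X)$ be the suprema of $E[s(X)]$ over all mechanisms, monotonic mechanisms, and allocation-monotonic mechanisms. The \emph{separate} and \emph{bundled} revenues are
\[
\SRev(X)=\sum_{i=1}^k\sup_{p\ge0}p\Pr[X_i\ge p],\qquad
\BRev(X)=\sup_{p\ge0}p\Pr\Big[\sum_{i=1}^kX_i\ge p\Big].
\]
Posting a price for each good is both monotonic and allocation-monotonic. Hence $\SRev\le\MonRev$ and $\SRev\le\AMonRev$.

\subsection{Perfectly Aligned Valuations}

When all values are proportional to one number, the seller faces a one-good problem. The next lemma records this standard fact in the form we need.

\begin{lemma}\label{lem:ray}
For every mechanism and every $w\in\mathbb{R}^k_+$, the function $y\mapsto s(yw)$ is nondecreasing on $\mathbb{R}_+$, and
\[
\int_0^\infty s(yw)\,\frac{dy}{y^2}\le\sum_{i=1}^kw_i .
\]
\end{lemma}

\section{Revenue from Alignment}\label{sec:lower}

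\subsection{Definition}

Fix positive integers $a$, $n$, and $J$, where $n\le k$ and $a$ divides $n$. Let $t_j=(2a)^{j-1}$ for $j\in[J]$. Let $T$ take values in $\{t_1,\dots,t_J\}$, with $\Pr[T\ge t_j]=1/t_j$. Let $A$ be a uniformly random $a$-element subset of $[n]$, independent of $T$. The \emph{prior valuation} is $X=T\one_A$.

\begin{definition}[Alignment signal]
An \emph{alignment} is a list $\pi=(\cP_1,\dots,\cP_J)$ of partitions of $[n]$ into blocks of size $a$. The \emph{alignment signal} $\Pi$ is drawn as follows: given $T=t_j$ and $A$, it is uniform over the alignments with $A\in\cP_j$. We write $X^\pi$ for a valuation distributed as $X$ given $\Pi=\pi$.
\end{definition}

A realization says which goods would go together at each level of $T$. It says nothing about the level itself.

\begin{lemma}\label{lem:signal}
\begin{enumerate}
\item $\Pi$ is uniform over all alignments. Given $\Pi=\pi$, the distribution of $T$ is unchanged, and given also $T=t_j$, the set $A$ is a uniformly random block of $\cP_j$.
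\item $\Pi$ is independent of each $X_i$ and of $\sum_iX_i$.
\item $\Rev(X)=\SRev(X^\pi)=\BRev(X^\pi)=a$ for every $\pi$.
\item $E[T]\ge(J+1)/2$.
\end{enumerate}
\end{lemma}

\subsection{Possibility of a Nearly Linear Gain}

\begin{theorem}\label{thm:lower}
Let $k\ge2^{10}$, and set $a=\lceil3\log_2k\rceil$, $n=a\lfloor k/a\rfloor$, and $J=\lfloor n/16\rfloor$. With probability at least $1-1/k$, the realization $\pi$ of the alignment signal admits a deterministic monotonic mechanism with
\[
E[s(X^\pi)]\ \ge\ \frac{k}{256\log_2k}\,\max\{\SRev(X^\pi),\,\BRev(X^\pi)\}.
\]
\end{theorem}

By Lemma \ref{lem:signal}, the benchmarks equal $a$, which is of order $\log k$, while $E[T]$ is of order $k$. It is therefore enough to collect the value of just one of the goods that the buyer wants, at every level of $T$.

\subsection{Which Alignments Can Be Priced}

We use basic facts about matroids \citep{Oxley}. A matroid on a finite set is given by an integer-valued rank function $\rk$ that is nondecreasing, is submodular, and satisfies $0\le\rk(S)\le|S|$. A set $S$ \emph{spans} an element $d$ if $\rk(S\cup\{d\})=\rk(S)$, and then so does every superset of $S$. A \emph{basis} is a minimal set that spans all elements.

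\begin{definition}[Exchange mechanism]
Let $D=\{d_1,\dots,d_J\}$ be a set of \emph{tokens}, and take a matroid on $[n]\cup D$ in which $D$ is a basis. The \emph{exchange mechanism} lets the buyer choose any basis $B$. He receives the goods in $B$, and he pays $t_j$ for each token $d_j$ that is not in $B$.
\end{definition}

In words, the buyer starts with all the tokens and swaps some of them for goods. Raising his values can only make him give up more tokens.

\begin{lemma}\label{lem:exchange}
With suitable tie-breaking, the exchange mechanism is a deterministic monotonic mechanism. Its payment is
\begin{equation}\label{eq:payment}
s(x)=\sum_{j=1}^Jt_j\,\one\Big\{\{i\in[n]:x_i\ge t_j\}\cup\{d_{j+1},\dots,d_J\}\text{ spans }d_j\Big\}.
\end{equation}
\end{lemma}

Say that the matroid \emph{decodes} $\pi$ if, for each $j$, every block of $\cP_j$ spans $d_j$. In that case \eqref{eq:payment} shows that the buyer pays at least $T$, as we wanted.

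Example \ref{ex:four} is of this form. The tokens are the unit vectors of $\mathbb{R}^3$, and the four goods are the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, and $(-1,-1,1)$. Each pair in row $j$ of Table \ref{tab:example} sums to a nonzero multiple of the $j$th unit vector. The menu in the example lists the cheapest basis for each bundle.

It remains to find alignments that can be decoded. The obstacle is that a few goods might contain so many blocks that they are forced to span more tokens than their number allows. The next condition rules this out with room to spare.

\begin{definition}[Sparse]
An alignment is \emph{sparse} if for every $S\subset[n]$ with $|S|\le4J$, there are at most $|S|/2$ pairs $(j,A)$ with $A\in\cP_j$ and $A\subset S$.
\end{definition}

\begin{lemma}\label{lem:matroid}
Every sparse alignment is decoded by some matroid on $[n]\cup D$ in which $D$ is a basis.
\end{lemma}

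\begin{lemma}\label{lem:sparse}
With the parameters of Theorem \ref{thm:lower}, a uniformly random alignment is sparse with probability at least $1-1/k$.
\end{lemma}

\begin{remark}[Codes]
Suppose the matroid comes from vectors over a field. Then the tokens are the symbols of a message and the goods are the symbols of its linear encoding. Decoding means that each message symbol can be recovered from each of $n/a$ disjoint sets of $a$ encoded symbols, as in a locally decodable code. A mechanism needs only the rank function, so we need not find such vectors, and we do not claim that they exist.
\end{remark}

\section{Constraints on Monotonic Revenue}

The construction earns about $J/a$ times the separate revenue. One might hope to reach a factor of order $k$ by using smaller blocks, or goods with unequal values. The next result shows that nothing of the kind can work.

\begin{theorem}\label{thm:upper}
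For every $k\ge2$ and every valuation $X$,
\[
\MonRev(X)\le\frac{18\,k}{\ln k}\,\SRev(X).
\]
\end{theorem}

The theorem follows from a statement that does not involve mechanisms. It converts a bound on the marginals into a bound on all increasing functions. Let $W=(W_1,\dots,W_k)$ have independent coordinates with
\begin{equation}\label{eq:W}
\Pr[W_i=1]=1-\frac1e,\qquad\Pr[W_i>u]=\frac1{eu^2}\quad\text{for }u\ge1 .
\end{equation}

\begin{proposition}\label{prop:dominate}
Let $Z$ be a random vector in $\mathbb{R}^k_+$ with $\Pr[Z_i>y]\le1/y$ for all $i$ and all $y>0$. Then for every nondecreasing Borel function $f:\mathbb{R}^k_+\to\mathbb{R}_+$,
\[
E[f(Z)]\le\frac{13\,k}{\ln k}\;E\int_0^\infty f(yW)\,\frac{dy}{y^2}.
\]
\end{proposition}

With $W$ replaced by $(1,\dots,1)$, the inequality holds with factor $k$ by a union bound. This is in essence the argument of BHN. To see where the logarithm is saved, fix an upper set and choose a threshold that the typical point of the set exceeds in only a small multiple of $\ln k$ coordinates. The random direction covers those coordinates with probability at least $k^{-1/2}$. Because no single coordinate is often large, the set contains many such points whose large coordinates are disjoint. The random direction is then very likely to cover one of them.

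The two theorems also measure how far monotonic revenue can depart from what the marginals suggest. Write $Y\preceq_{cw}X$ if $\Pr[Y_i\ge p]\le\Pr[X_i\ge p]$ for all $i$ and $p$. If $X$ stochastically dominates $Y$, then $\MonRev(Y)\le\MonRev(X)$ by definition. Under the coordinatewise order the comparison is much weaker.

\begin{proposition}\label{prop:order}
If $Y\preceq_{cw}X$, then $\MonRev(Y)\le(18k/\ln k)\MonRev(X)$. In particular, a signal that is independent of each good's value raises monotonic revenue by at most this factor. Both statements are tight up to the constant.
\end{proposition}

\section{Narrower Classes of Mechanisms}

Exchange mechanisms treat the goods asymmetrically, and they may take one good away from the buyer when his value for another rises. Both features are needed. Call a mechanism \emph{symmetric} if permuting the values permutes the allocation and leaves the payment unchanged.

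\begin{theorem}\label{thm:classes}
For every alignment $\pi$, no symmetric mechanism earns more than $\SRev(X^\pi)$ from $X^\pi$, and $\AMonRev(X^\pi)\le2\SRev(X^\pi)$. Consequently, the supremum of $\MonRev/\AMonRev$ over valuations with positive and finite separate revenue is $\Theta(k/\log k)$.
\end{theorem}

The proof uses allocation-monotonicity only through the inequality $b(x)\ge\sum_ib(x_ie_i)$. This says that the buyer does at least as well as he would by shopping for each good on its own. The gain in Theorem \ref{thm:lower} thus depends on the seller's ability to limit how purchases are combined.

\section{Conclusion}

We have determined, up to a constant, how much a monotonic mechanism can earn relative to separate selling. The answer is $k/\log k$, and it is attained without lotteries. Monotonicity makes the gain from complex menus finite, but it leaves that gain nearly linear in the number of goods. The source of the gain is information about which goods are valued together, which no marginal distribution records.

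Our constants are not optimized, and Theorem \ref{thm:upper} improves on the bound $k$ only when $k$ is very large. We have not found the leading constant, nor an explicit family of alignments that attains the optimal order.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:ray}]
Let $g(y)=b(yw)$ and $\varphi(y)=q(yw)\cdot w$. The function $g$ is convex and Lipschitz, and $\varphi(y)$ is a subgradient of $g$ at $y$. So $\varphi$ is nondecreasing and $g'=\varphi$ almost everywhere. For $y<y'$, the incentive constraint of type $yw$ gives
\[
s(y'w)-s(yw)\ge y\,(\varphi(y')-\varphi(y))\ge0 .
\]
Next, $s(yw)=y\varphi(y)-g(y)$, so $s(yw)/y^2$ is almost everywhere the derivative of $g(y)/y$. Its integral over any interval $[y_1,y_2]$ with $y_1>0$ is therefore $g(y_2)/y_2-g(y_1)/y_1$. This is at most $\sum_iw_i$, because $0\le g(y)\le y\sum_iw_i$. Let $y_1\to0$ and $y_2\to\infty$.
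\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:signal}]
\emph{Part 1.} By symmetry, the number of alignments with $A\in\cP_j$ does not depend on $(j,A)$. Hence the probability of $\{T=t_j,\ A=A_0,\ \Pi=\pi\}$ is a constant multiple of
\[
\Pr[T=t_j]\,\one\{A_0\in\cP_j\}.
\]
Every partition has $n/a$ blocks, and the claims follow.

\emph{Part 2.} Each $i\in[n]$ lies in exactly one block of each partition. So given $\Pi=\pi$ and $T$, we have $i\in A$ with probability $a/n$. The conditional distribution of $X_i$ is therefore the same for all $\pi$. The goods outside $[n]$ have value zero, and $\sum_iX_i=aT$.

\emph{Part 3.} We have $\sup_pp\Pr[T\ge p]=1$. Hence each good in $[n]$ contributes $a/n$ to the separate revenue, and the bundle earns $a$. This holds for $X$ and for every $X^\pi$, so in particular $\Rev(X)\ge a$. For the reverse inequality put $t_{J+1}=\infty$, so that $\Pr[T=t_j]=\int_{t_j}^{t_{j+1}}y^{-2}dy$. For any mechanism and any fixed $A_0$ of size $a$, Lemma \ref{lem:ray} gives
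\[
E[s(T\one_{A_0})]=\sum_{j=1}^J\int_{t_j}^{t_{j+1}}s(t_j\one_{A_0})\frac{dy}{y^2}\le\int_0^\infty s(y\one_{A_0})\frac{dy}{y^2}\le a .
\]
Since $A$ is independent of $T$ under the prior, $E[s(X)]\le a$.

\emph{Part 4.} $E[T]=(J-1)\big(1-\frac1{2a}\big)+1\ge(J+1)/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
Give good $i$ the weight $x_i$ and token $d_j$ the weight $t_j$. The buyer's payoff from a basis $B$ is the weight of $B$ minus the constant $\sum_jt_j$.

List the elements by nonincreasing weight. Break ties by putting goods before tokens, and goods in order of their index. Let $B(x)$ consist of the elements that are not spanned by their predecessors in the list. This is the output of the greedy algorithm, which is a basis of maximum weight \citep[Section 1.8]{Oxley}.

Assign $B(x)$ to the report $x$. Every report leads to some basis, so truthful reporting is optimal. The basis $D$ gives payoff zero, so $b\ge0$. Payments are nonnegative, and $B(x)$ is determined by finitely many comparisons, so it is Borel.

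The predecessors of $d_j$ are the goods with $x_i\ge t_j$ and the tokens $d_{j+1},\dots,d_J$. This gives \eqref{eq:payment}. Each of these sets grows with $x$, so $s$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:matroid}]
For $S\subset[n]\cup D$, let $c(S)$ be the number of pairs $(j,A)$ with $A\in\cP_j$ and $A\cup\{d_j\}\subset S$. Put $\delta(S)=|S|-c(S)$. The indicator that $S$ contains a fixed set is supermodular in $S$, so $\delta$ is submodular.

Call $S$ \emph{small} if $|S|\le4J$. For small $S$, sparsity gives $c(S)\le|S\cap[n]|/2$, and hence
\begin{equation}\label{eq:delta}
\delta(S)\ge|S|/2\qquad\text{and}\qquad\delta(S)\ge|S\cap D| .
\end{equation}
Define
\[
\rk(S)=\min\Big(\{J\}\cup\{\delta(S'):S'\supset S,\ S'\text{ small}\}\Big).
\]
If $\rk(S)<J$, call a small set $S'\supset S$ with $\delta(S')=\rk(S)$ a \emph{witness} for $S$. By \eqref{eq:delta}, every witness has fewer than $2J$ elements.

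\emph{The function $\rk$ is a rank function.} It is integer-valued, nonnegative, and nondecreasing. If $S$ is small then $\rk(S)\le\delta(S)\le|S|$, and otherwise $\rk(S)\le J\le|S|$.

For submodularity, take $S_1$ and $S_2$. If one of them, say $S_1$, has rank $J$, then $\rk(S_1\cup S_2)=\rk(S_1)$ and $\rk(S_1\cap S_2)\le\rk(S_2)$, which suffices. Otherwise let $S_1'$ and $S_2'$ be witnesses. Their union and intersection are small, so
\begin{align*}
\rk(S_1\cup S_2)+\rk(S_1\cap S_2)&\le\delta(S_1'\cup S_2')+\delta(S_1'\cap S_2')\\
&\le\delta(S_1')+\delta(S_2')=\rk(S_1)+\rk(S_2).
\end{align*}

\emph{The tokens form a basis.} By \eqref{eq:delta}, every small superset $S'$ of $D$ has $\delta(S')\ge J$. Thus $\rk(D)=J=|D|$, and no set has larger rank.

\emph{The matroid decodes $\pi$.} Let $A\in\cP_j$. If $\rk(A)=J$, then $A$ spans every element. Otherwise let $S'$ be a witness for $A$. The set $S'\cup\{d_j\}$ is small. If $d_j\notin S'$, adding it raises the size by one and raises $c$ by at least one, since $A\subset S'$. In either case
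\[
\rk(A\cup\{d_j\})\le\delta(S'\cup\{d_j\})\le\delta(S')=\rk(A),
\]
so $A$ spans $d_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
Generate the $J$ partitions independently, each by cutting a uniformly random ordering of $[n]$ into consecutive segments of length $a$. There are $Jn/a\le k^2$ segments in all.

Fix $m$ with $1\le m\le4J$, and let $h=\lfloor m/2\rfloor+1$. Sparsity fails at size $m$ exactly when some set $S$ of size $m$ contains $h$ of the segments. In one random ordering, the probability that $\ell$ given positions are all filled from $S$ is at most $(m/n)^\ell$. Since $m/n\le1/4$, a given set $S$ contains $h$ given segments with probability at most $4^{-ah}\le k^{-6h}$.

As $m<2h$, there are at most $k^m\cdot k^{2h}\le k^{4h}$ choices of the set and the segments. So sparsity fails at size $m$ with probability at most $k^{-2h}\le k^{-2}$. There are at most $k$ values of $m$.
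\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $k\ge2^{10}$ we have $a\le4\log_2k\le k/2$. Hence $n\ge k/2$, $J\ge1$, and $J+1\ge k/32$.

By Lemmas \ref{lem:signal} and \ref{lem:sparse}, the realization $\pi$ is sparse with probability at least $1-1/k$. For such a $\pi$, take the matroid of Lemma \ref{lem:matroid} and its exchange mechanism, which is deterministic and monotonic by Lemma \ref{lem:exchange}. Every value of $X^\pi$ has the form $t_j\one_A$ with $A\in\cP_j$. Since $A$ spans $d_j$, formula \eqref{eq:payment} gives $s(t_j\one_A)\ge t_j$. By Lemma \ref{lem:signal},
\[
E[s(X^\pi)]\ge E[T]\ge\frac{J+1}2\ge\frac{k}{64},
\]
while $\SRev(X^\pi)=\BRev(X^\pi)=a\le4\log_2k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dominate}]
Write $f=\int_0^\infty\one\{f>u\}\,du$. By Tonelli's theorem, it is enough to treat the indicator of a Borel upper set $U$ with $\alpha:=\Pr[Z\in U]>0$. Put
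\[
L=\ln k,\qquad\lambda=\frac{L}{12k},\qquad y_0=\frac1{\alpha\lambda}.
\]
We will show that
\begin{equation}\label{eq:hit}
\Pr[y_0W\in U]\ge1-e^{-5}.
\end{equation}
This suffices. If $y_0W\in U$, then $yW\in U$ for all $y\ge y_0$. Therefore
\[
E\int_0^\infty\one\{yW\in U\}\frac{dy}{y^2}\ge\frac{1-e^{-5}}{y_0}\ge\frac{\alpha L}{13k}.
\]

\emph{Step 1: Typical points of $U$ have few large coordinates.} Let $V$ be distributed as $Z/y_0$ given $Z\in U$. For all $i$ and all $u>0$,
\begin{equation}\label{eq:V}
\Pr[V_i>u]\le\frac1{\alpha y_0u}=\frac\lambda u .
\end{equation}
For $v\in\mathbb{R}^k_+$ let
\[
N(v)=\{i:v_i>1\},\qquad\psi(v)=\sum_{i\in N(v)}(1+2\ln v_i).
\]
By \eqref{eq:V},
\[
E[\psi(V)]=\sum_{i=1}^k\Big(\Pr[V_i>1]+2\int_1^\infty\Pr[V_i>u]\frac{du}u\Big)\le3\lambda k=\frac L4 .
\]
Let $G=\{v:y_0v\in U,\ \psi(v)\le L/2\}$. Markov's inequality gives $\Pr[V\in G]\ge1/2$.

For $v\in G$ we have $|N(v)|\le L/2$. Since $W_i\ge1$ always, the event $\{W\ge v\}$ depends only on the coordinates of $W$ in $N(v)$. By \eqref{eq:W} it has probability $e^{-\psi(v)}\ge k^{-1/2}$. On this event $y_0W\in U$. In particular, \eqref{eq:hit} holds if $N(v)$ is empty for some $v\in G$, so assume that it never is.

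\emph{Step 2: Many of these points have disjoint large coordinates.} Choose $v^1,\dots,v^m\in G$ such that the sets $N(v^1),\dots,N(v^m)$ are pairwise disjoint and $m$ is as large as possible. Their union $R$ has at most $mL/2$ elements. By maximality, $R$ meets $N(v)$ for every $v\in G$. Hence
\[
\frac12\le\Pr[V\in G]\le\sum_{i\in R}\Pr[V_i>1]\le\frac{mL\lambda}2,
\]
which gives $m\ge12k/L^2$.

\emph{Step 3: One of them is covered.} The events $\{W\ge v^1\},\dots,\{W\ge v^m\}$ depend on disjoint sets of coordinates, so they are independent. Thus
\[
\Pr[y_0W\notin U]\le(1-k^{-1/2})^m\le\exp\big(-12\,e^{L/2}/L^2\big).
\]
On $L>0$, the function $e^{L/2}/L^2$ is smallest at $L=4$, where it equals $e^2/16>5/12$. This proves \eqref{eq:hit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $r_i=\sup_pp\Pr[X_i\ge p]$. We may assume that $\SRev(X)=\sum_ir_i$ is finite. Put $Z_i=X_i/r_i$ if $r_i>0$. If $r_i=0$, then $X_i=0$ almost surely, and we put $Z_i=0$. In both cases $\Pr[Z_i>y]\le1/y$.

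Given a monotonic mechanism, let $f(z)=s(r_1z_1,\dots,r_kz_k)$. This function is nondecreasing, and $f(Z)=s(X)$ almost surely. Apply Proposition \ref{prop:dominate}, and then Lemma \ref{lem:ray} with $w=(r_1W_1,\dots,r_kW_k)$:
\[
E[s(X)]\le\frac{13k}{\ln k}\,E\Big[\sum_ir_iW_i\Big]=\frac{13k}{\ln k}\Big(1+\frac1e\Big)\SRev(X).
\]
Finally, $13(1+1/e)<18$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
If $Y\preceq_{cw}X$, then $\SRev(Y)\le\SRev(X)\le\MonRev(X)$. Now apply Theorem \ref{thm:upper} to $Y$. A signal that is independent of each good's value leaves the marginals unchanged almost surely, so it is a special case. For tightness, take the prior $X$ and the signal of Theorem \ref{thm:lower}. Lemma \ref{lem:signal} shows that $X^\pi$ has the same marginals as $X$, and that $\MonRev(X)\le\Rev(X)=\SRev(X^\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
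\emph{Symmetric mechanisms.} The payment $s(t\one_A)$ is the same for all sets $A$ of size $a$. The signal does not change the distribution of $T$, so $E[s(X^\pi)]=E[s(X)]\le a=\SRev(X^\pi)$.

\emph{Allocation-monotonic mechanisms.} Note that $b(0)=0$. Raising the coordinates one at a time gives
\[
b(x)=\sum_{i=1}^k\int_0^{x_i}q_i(x_1,\dots,x_{i-1},u,0,\dots,0)\,du\ge\sum_{i=1}^k\int_0^{x_i}q_i(ue_i)\,du=\sum_{i=1}^kb(x_ie_i).
\]
Let $\beta_i(y)=b(ye_i)/y$ for $y>0$. By convexity $\beta_i$ is nondecreasing, and its values lie in $[0,1]$. For a set $A$ of size $a$, the inequality above and the convexity of $b$ give
\[
b(t\one_A)\ge t\sum_{i\in A}\beta_i(t),\qquad
b(2t\one_A)\le\frac1a\sum_{i\in A}b(2ate_i)=2t\sum_{i\in A}\beta_i(2at).
\]
Type $2x$ can report $x$, so $b(2x)\ge2b(x)+s(x)$. Therefore
\[
s(t\one_A)\le2t\sum_{i\in A}\big(\beta_i(2at)-\beta_i(t)\big).
\]
Under $X^\pi$, the level $t_j$ has probability at most $1/t_j$, and given the level, each $i\in[n]$ lies in $A$ with probability $a/n$. Hence
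\[
E[s(X^\pi)]\le\frac{2a}n\sum_{i=1}^n\sum_{j=1}^J\big(\beta_i(2at_j)-\beta_i(t_j)\big)\le2a .
\]
The inner sum telescopes because $2at_j=t_{j+1}$ for $j<J$.

\emph{The ratio.} Together with Theorem \ref{thm:lower}, this gives a valuation for which $\MonRev/\AMonRev\ge k/(512\log_2k)$ whenever $k\ge2^{10}$. The upper bound follows from Theorem \ref{thm:upper} and $\SRev\le\AMonRev$.
\end{proof}

\end{document}
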